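# Supersymmetric fixed point of the random-field Ising model: Four-loop stability spectrum and breakdown of dimensional reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute to four loops in $d=6-\epsilon$ the eigenvalues of all Feldman operators, including the cusp, at the supersymmetric fixed point of the random-field Ising model. They were previously known to two loops. The calculation is analytic and rests on a spanning-tree representation of the moments of the local susceptibility. The square of the eigenvalue that controls the existence of the fixed point turns out to be nearly linear in $\epsilon$, and vanishes in $d=5.042$, $5.045$ and $5.029$ at two, three and four loops. If the fixed point disappears by collapsing with another one, as the functional renormalization group predicts, this places the breakdown of dimensional reduction at $d_{DR}=5.04\pm0.03$. We also sum to all loops the leading terms for operators of high degree.

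## I. Introduction

The critical point of the random-field Ising model (RFIM) is controlled by a zero-temperature fixed point. Near six dimensions, this fixed point has the Parisi-Sourlas supersymmetry (SUSY), and its exponents are those of the pure model in dimension $d-2$ [1]. This dimensional reduction is known to fail in $d=3$ [2]. Simulations find it to be at least approximately restored in $d=5$ [3]. The dimension $d_{DR}$ at which it is lost remains disputed.

With a truncation of the nonperturbative functional renormalization group (NP-FRG), Tissier and Tarjus found that a cusp appears in the renormalized disorder and breaks SUSY below $d_{DR}\simeq5.1$ [4]. The mechanism was later identified as the collapse of two cuspless fixed points [5]. It takes place when the operator $\mathcal F_4$ of the family $\mathcal F_k=\sum_{a,b}|\varphi_a-\varphi_b|^k$ becomes marginal, $a$ and $b$ being copy indices. A comparison of several truncations gives $d_{DR}=5.11\pm0.09$ [6].

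The expansion in $\epsilon=6-d$ needs no truncation of the effective action, but for these operators it has remained at two loops. That order was obtained by Feldman [7] and extended to the cusp in Ref. [8]. From it, Kaviraj, Rychkov and Trevisani inferred an instability at $d\approx4.2$–$4.7$, and listed higher loops as an open problem [9]. The same order gives $5.03$–$5.06$ when combined with an assumed form for the second fixed point [8]. We know of no calculation beyond two loops. Dimensional reduction does not supply one, since the $\mathcal F_k$ have no counterpart in the pure model.

Here we obtain the three- and four-loop terms for every $k$. They are exact coefficients of renormalized perturbation theory, which is blind to effects exponentially small in $\epsilon$. The value of $d_{DR}$ drawn from them is an extrapolation, whose assumptions we state.

The paper is organized as follows. In Sec. II we relate the eigenvalues to moments of the local susceptibility and give the Feynman rules. Sec. III contains the four-loop calculation. In Sec. IV we present the results, locate $d_{DR}$, and treat large $k$. Two families of integrals and several checks are left to the appendices.

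## II. Stability of the supersymmetric fixed point

### A. Summary

The ground state satisfies

$$-\nabla^2\varphi+r\varphi+\tfrac{u}{6}\varphi^3=h+J,\qquad \overline{h(x)h(y)}=\Delta_B\,\delta^{(d)}(x-y),\tag{1}$$

with $h$ Gaussian. The expansion parameter is $g_0=u\Delta_B/(4\pi)^{d/2}$. To all orders, it renormalizes like the coupling of the pure theory in dimension $4-\epsilon$ [1]. In minimal subtraction [10],

$$\beta(g)=-\epsilon g+3g^2-\tfrac{17}{3}g^3+\left(\tfrac{145}{8}+12\zeta_3\right)g^4+\dots,\qquad \eta(g)=\tfrac{g^2}{6}-\tfrac{g^3}{8}+\tfrac{65}{96}g^4+\dots$$

At the fixed point,

$$g_*=\frac\epsilon3+\frac{17}{81}\epsilon^2+\dots,\qquad \eta=\frac{\epsilon^2}{54}+\frac{109}{5832}\epsilon^3+\left(\frac{7217}{629856}-\frac{4\zeta_3}{243}\right)\epsilon^4+\dots\tag{2}$$

The field has dimension $(d-4+\eta)/2$, and the temperature exponent is $\theta=2$.

### B. Eigenvalues and moments of the local susceptibility

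The operator $\mathcal F_k$ corresponds to a weak random potential $\mathcal V(x,\varphi)$, independent of $h$, with second cumulant $\delta^{(d)}(x-x')R(\varphi-\varphi')$ and $R(\varphi)=w|\varphi|^k$. We take $k>2$. The case $k=3$ is a linear cusp in the random-field cumulant $-R''$.

Let $W_2$ be the covariance per unit volume of the ground-state energies of two copies with uniform sources $J_1$ and $J_2$. To first order, each energy shifts by $\int_x\mathcal V(x,\varphi_J(x))$. The second-order shift has a mean proportional to $R''(0)=0$. Hence, to first order in $w$ and as $J_1-J_2\to0$,

$$\delta W_2=w\,\overline{|\varphi_{J_1}(x)-\varphi_{J_2}(x)|^k}\simeq w\,|J_1-J_2|^k\,\overline{\chi(x)^k},\qquad \chi(x)=\frac{\partial\varphi_J(x)}{\partial J}.$$

Define the exponents $\tau(k)$ by $\overline{\chi^k}/\overline\chi^{\,k}\sim\xi^{\tau(k)}$, where $\xi$ is the correlation length. This is the usual link between multifractal moments and composite operators [11].

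In the scaling regime, $\overline\chi\,(J_1-J_2)$ scales like the field, and $W_2\sim\xi^{2\theta-d}$. Therefore $\delta W_2/W_2\sim\xi^{-\Lambda_k}$, with

$$\Lambda_k=\frac k2(d-4+\eta)-(d-4)-\tau(k).\tag{3}$$

A positive $\Lambda_k$ means irrelevance. Our $\Lambda_k$ is denoted by $\Lambda_{k/2}$ in Ref. [6]. The dimension assigned to $\mathcal F_k$ in Ref. [9] is $d+\Lambda_k+k-4$, so the two conventions agree for $k=4$.

### C. Feynman rules

Iterating Eq. (1) produces trees, whose leaves are joined in pairs by the disorder average. There are thus *plain* lines, $1/q^2$, and *crossed* lines, $1/q^4$.

For integer $k$, the product $\chi(x)^k$ consists of $k$ trees rooted at a vertex $O=x$. Each carries one external leg, created by $\partial/\partial J$. Division by $\overline\chi^{\,k}$ removes the self-energies on these legs and leaves

$$1+\sum_{m\ge2}\binom km\Gamma_m,$$

where $\Gamma_m$ is the sum of the one-particle irreducible graphs in which $m$ given trees take part. It is built as follows.

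1. Draw the $\varphi^4$ graphs with one extra $m$-valent vertex $O$ and $m$ labeled external legs. A graph with $L$ loops has $L$ quartic vertices and carries $(-g_0)^L$ times its usual symmetry factor.
2. Sum over the spanning trees that contain all lines at $O$ and that, once $O$ is deleted, have one external leg in each component. Lines in the tree are plain and the others are crossed.

Tadpoles vanish in the massless theory. Every order is polynomial in $k$, so the result extends to real $k$.

With Schwinger parameters $\alpha_e$, a crossed line brings a factor $\alpha_e$. Summing over *all* spanning trees would give the Kirchhoff polynomial $\Psi$ and turn $\Psi^{-d/2}$ into $\Psi^{-(d-2)/2}$, which is dimensional reduction. Only some trees are allowed here, and this is why new integrals appear. Janssen and Stenull used related tree sums for branched polymers [12].

A subgraph with $\ell$ loops has at least $\ell$ crossed lines. Its degree of divergence in $d=6$ is therefore at most its degree in the four-dimensional pure theory, with equality only if its plain lines connect it. Moreover, every tree leaving $O$ must reach an external leg. It follows that divergences involving $O$ are logarithmic and renormalize the vertex multiplicatively.

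Set $\sigma=\epsilon/2$. Let $c$ be the residue of the simple pole in $\sigma$ of an integral, after subtraction of its subdivergences. Then

$$\tau(k)=\sum_{m\ge2}\binom km\tau_m(g_*),\qquad \tau_m(g)=\sum 2L\,(-g)^L\times(\text{symmetry factor})\times c,\tag{4}$$

where the last sum runs over the graphs and allowed trees of $\Gamma_m$. In the absence of subdivergences, $c=P/L$. Here the *period* $P$ is the coefficient of the logarithm of the squared ultraviolet cutoff. Since $L\ge m$, four loops require only $\tau_2$, $\tau_3$ and $\tau_4$.

## III. Four-loop calculation

### A. Basic integrals

Write $\mu=d/2=3-\sigma$, and say that a line $1/(q^2)^a$ has index $a$. We use the loop measure $N\int d^dq/\pi^\mu$, with $N=\Gamma(2-2\sigma)/[\Gamma(1-\sigma)^2\Gamma(1+\sigma)]$. The factor $N$ does not change the minimal-subtraction RG functions [13].

Two parallel lines of indices $a$ and $b$ give one line of index $a+b-\mu$, multiplied by

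$$G(a,b)=N\,\frac{\Gamma(\mu-a)\Gamma(\mu-b)\Gamma(a+b-\mu)}{\Gamma(a)\Gamma(b)\Gamma(2\mu-a-b)}.$$

One has exactly $G(1,2)=1/(2\sigma)$ and $G(2,2)=1$. Up to relative corrections of order $\sigma^2$,

$$G(2,1+\sigma)=G(1,2+\sigma)=\frac{1+\sigma/2}{4\sigma},\qquad G(2+2\sigma,1+\sigma)=\frac{1+3\sigma/2}{8\sigma}.\tag{5}$$

At zero external momenta we cut off the last loop in the infrared, which does not affect the counterterms:

$$\int_{q^2>1}(q^2)^{-\mu-L\sigma}=\frac{\kappa}{L\sigma},\qquad \kappa=\frac N{\Gamma(\mu)}=\frac12\left(1-\frac\sigma2\right)+O(\sigma^2).$$

We also need the tetrahedron with three plain and three crossed lines. Its 16 spanning trees comprise 4 stars and 12 paths. Their sum is the four-dimensional period $6\zeta_3$ [13]. Appendix A gives the period of the star, so that

$$P_{\rm star}=\frac12,\qquad P_{\rm path}=\frac{6\zeta_3-4P_{\rm star}}{12}=\frac{\zeta_3}{2}-\frac16.\tag{6}$$

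### B. The term $m=2$

A graph of $\Gamma_2$ is a self-energy graph, with external vertices 1 and 2, in which $O$ is inserted on a line $e$. A tree is allowed when its path from 1 to 2 passes through $e$. At zero momentum, the insertion brings a factor $\alpha_e$.

Regard the $\alpha_e$ as resistances, and let $\rho$ be the resistance between 1 and 2. Let $p_e^\pm$ be the total weight, divided by $\Psi$, of the trees whose path crosses $e$ in one direction or the other. At external momentum $p$, the graph contributes

$$\int\prod_e d\alpha_e\;\Psi^{-(d-2)/2}\,e^{-p^2\rho}\;\mathcal L,\qquad \mathcal L=\sum_e\alpha_e\,(p_e^++p_e^-).$$

Replacing $\mathcal L$ by $\rho$ gives its contribution to $S$, where $1+S$ is the $p^2$ derivative of the inverse propagator.

By Kirchhoff's theorem, $\alpha_e(p_e^+-p_e^-)$ is the voltage drop across $e$ when a unit current flows from 1 to 2. Lines touching 1 or 2 can be crossed in only one direction. The same holds for the lines $ab$ of graphs A and B in Table I. Adding the voltage drops gives the last column of the table.

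For example, in graph C the potentials are $\rho,V_a,V_b,0$. The lines other than $ab$ contribute

$$2(\rho-V_a)+(\rho-V_b)+V_a+2V_b=3\rho-(V_a-V_b),$$

and $V_a-V_b=\alpha_{ab}(p^{a\to b}-p^{b\to a})$.

**Table I.** Self-energy graphs through four loops. The symbol $(ij)^n$ stands for $n$ lines between $i$ and $j$.

| Graph | Lines | Symmetry factor | $\mathcal L-3\rho$ |
|---|---|---|---|
| 2 loops | $(12)^3$ | 1/6 | 0 |
| 3 loops | $(12)(1a)^2(a2)^2$ | 1/4 | 0 |
| A | $(12)(1a)^2(ab)^2(b2)^2$ | 1/8 | 0 |
| B | $(12)^2(1a)(ab)^3(b2)$ | 1/12 | $2(V_a-V_b)$ |
| C | $(1a)^2(1b)(ab)(a2)(b2)^2$ | 1/4 | $2\alpha_{ab}\,p^{b\to a}$ |
| D | $(12)(1a)(1b)(ab)^2(a2)(b2)$ | 1/4 | $\sum_{e=ab}\alpha_e(p_e^++p_e^-)$ |

Thus $\Gamma_2=3S+g_0^4(X_B+X_C+X_D)$, where the $X$'s come from the last column. Equivalently,

$$1+\Gamma_2=(1+S)^3(1+Y),\qquad Y=g_0^4(X_B+X_C+X_D)-3S^2+O(g_0^5).\tag{7}$$

We evaluate $Y$ at $p^2=1$, where $S=\frac16G(2,1+\sigma)g_0^2+O(g_0^3)$.

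*Graph B.* The remainder is two thirds of the sum of the insertions on the three lines $ab$. That sum is a ladder, equal to $\frac14G(2,1+\sigma)G(2+2\sigma,1+\sigma)$. By Eq. (5), the pole part is

$$X_B-\frac{3S^2}{g_0^4}=\frac{G(2,1+\sigma)}{12}\Big[2G(2+2\sigma,1+\sigma)-G(2,1+\sigma)\Big]=\frac1{192\sigma}.$$

*Graph C.* The plain lines form the path $1bOa2$, and there is no subdivergence. In $d=6$, each bubble of two crossed lines is a line of index 1. What remains is three lines of index 2 between $a$ and $b$, with period $1/2$. Hence

$$X_C=\frac14\cdot2\cdot\frac{1}{2}\cdot\frac1{4\sigma}=\frac1{16\sigma}.$$

*Graph D.* There are four equal terms, with plain path $1aOb2$ or its mirror image, and no subdivergence. The chain $aOb$ and the crossed line $ab$ combine into a line of index 1. This leaves the path tetrahedron, so $X_D=P_{\rm path}/(4\sigma)$.

The factor $(1+S)^3$ in Eq. (7) contributes $3\eta$ to $\tau_2$. The factor $1+Y$ has only a simple pole, and contributes $8g^4$ times its residue. Therefore

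$$\tau_2=3\eta(g)+\left(\frac5{24}+\zeta_3\right)g^4+O(g^5).\tag{8}$$

### C. The term $m=3$

Let 1, 2, 3 be the vertices carrying the external legs. At three loops, each is joined to $O$ and the crossed lines form a triangle. This is the star tetrahedron, which contributes $-2P_{\rm star}g^3=-g^3$.

At four loops there is one more vertex, $a$. Up to relabeling, there are two cases.

- **$O$ is joined to $1,2,3$.** The four lines of $a$ go to these vertices with multiplicities $(2,1,1)$, since $(2,2,0)$ leaves a tadpole. This is graph I.
- **$O$ is joined to $a,2,3$.** Then $a$ must be joined to 1. Three lines $a1$ give a reducible graph, two give graph II, and one gives graphs III and IV.

**Table II.** Four-loop terms of $\Gamma_3$. The weight is the product of the number of labelings, the symmetry factor and the number of trees.

| Term | Neighbors of $O$ | Other lines | Plain among these | Weight |
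|---|---|---|---|---|
| I₁ | $1,2,3$ | $(1a)^2(a2)(a3)(23)$ | one $1a$ | $3\cdot\frac12\cdot2=3$ |
| I₂ | $1,2,3$ | same | $a2$ or $a3$ | $3\cdot\frac12\cdot2=3$ |
| II | $a,2,3$ | $(a1)^2(a3)(12)(23)$ | one $a1$ | $6\cdot\frac12\cdot2=6$ |
| III | $a,2,3$ | $(a1)(a2)(a3)(12)(13)$ | $a1$ | $3$ |
| IV | $a,2,3$ | $(a1)(a2)^2(13)^2$ | $a1$ | $6\cdot\frac14=\frac32$ |

We set the external momenta to zero, and denote by square brackets the pole part after subtraction of subdivergences.

*Terms I₁ and II.* The only divergent subgraph is the bubble $1a$. In I₁ it lies on a spoke of the star tetrahedron, and in II on a rim line. Cut that line, and let $K_s$ and $K_r$ be the respective two-loop propagator integrals at unit momentum. Each term equals

$$\frac{\kappa K}{2\sigma}\left(\frac1{4\sigma}-\frac1{3\sigma}\right).$$

Only the combination $K_s+2K_r$ is needed, and Appendix A shows that it equals $3+O(\sigma^2)$. Hence

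$$[{\rm I}_1]+2[{\rm II}]=-\frac1{16\sigma^2}+\frac1{32\sigma}.$$

*Term I₂.* There is no subdivergence. The crossed bubble, in series with $O1$, is a line $Oa$ of index 2. The plain lines then form the path $3O2a$ of a tetrahedron, so $[{\rm I}_2]=P_{\rm path}/(4\sigma)$.

*Term III.* There is no subdivergence. Integrating over the position of $O$ turns the graph into the star tetrahedron (Appendix A), so $[{\rm III}]=1/(8\sigma)$.

*Term IV.* The subgraph on $O,a,2$ equals $G(1,2+\sigma)(q^2)^{-2\sigma}$, and its pole is $1/(4\sigma)$. Therefore

$$[{\rm IV}]=\kappa\left(\frac{G(1,2+\sigma)}{4\sigma}-\frac1{4\sigma}\,\frac1{2\sigma}\right)=-\frac1{32\sigma^2}+\frac1{32\sigma}.$$

The weighted sum of the simple poles is $\frac3{32}+\frac34P_{\rm path}+\frac38+\frac3{64}$. Multiplying by $2L=8$ gives

$$\tau_3=-g^3+\left(\frac{25}8+3\zeta_3\right)g^4+O(g^5).\tag{9}$$

### D. The leading term for arbitrary $m$

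When $L=m$, each tree has a single vertex and the crossed lines form cycles. A graph with several cycles is a product, whose counterterm has no simple pole. A single cycle gives the wheel with $m$ plain spokes and a crossed rim. It has no subdivergence, and its total weight is $(m-1)!/2$. If $P_m$ is its period,

$$\tau_m=(-1)^m(m-1)!\,P_m\,g^m+O(g^{m+1}).\tag{10}$$

The periods are obtained in Appendix B. In particular,

$$\tau_4=(20+56\zeta_3-80\zeta_5)\,g^4+O(g^5).\tag{11}$$

## IV. Results and discussion

### A. Results

Inserting Eq. (2) into Eqs. (8), (9) and (11) gives our main result. For every $k$, the eigenvalue $\Lambda_k$ follows from Eq. (3) with

$$\boxed{\begin{aligned}\tau(k)={}&\binom k2\left[\frac{\epsilon^2}{18}+\frac{109}{1944}\epsilon^3+\left(\frac{7757}{209952}-\frac{\zeta_3}{27}\right)\epsilon^4\right]\\&+\binom k3\left[-\frac{\epsilon^3}{27}+\left(\frac{\zeta_3}{27}-\frac{61}{1944}\right)\epsilon^4\right]\\&+\binom k4\,\frac{20+56\zeta_3-80\zeta_5}{81}\,\epsilon^4+O(\epsilon^5).\end{aligned}}\tag{12}$$

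For $\mathcal F_4$ and for the cusp,

$$\Lambda_4=2-\epsilon-\frac8{27}\epsilon^2-\frac{110}{729}\epsilon^3-\left(\frac{25207}{78732}+\frac{158}{243}\zeta_3-\frac{80}{81}\zeta_5\right)\epsilon^4+O(\epsilon^5),\tag{13}$$

$$\Lambda_3=1-\frac\epsilon2-\frac5{36}\epsilon^2-\frac{401}{3888}\epsilon^3-\left(\frac{26149}{419904}-\frac4{81}\zeta_3\right)\epsilon^4+O(\epsilon^5).\tag{14}$$

The $\epsilon^2$ terms agree with Refs. [7–9]. The new terms are $-0.15089\,\epsilon^3-0.07762\,\epsilon^4$ in $\Lambda_4$ and $-0.10314\,\epsilon^3-0.00291\,\epsilon^4$ in $\Lambda_3$.

### B. Location of the critical dimension

The truncated series for $\Lambda_4$ vanishes in $d=4.59$, $4.75$ and $4.82$ at two, three and four loops. The two-loop value near $4.6$ is therefore not stable against higher orders.

To extrapolate, one must decide how $\Lambda_4$ vanishes. We follow the argument of Refs. [5,6]. Near marginality, the coupling $w$ of $\mathcal F_4$ obeys a flow equation of the form $\dot w=A+Bw+Cw^2+\dots$, with coefficients regular in $d$. No known symmetry forces $A$ or $C$ to vanish. Then $\Lambda_4^2\simeq B^2-4AC$ generically has a simple zero, at which two fixed points collapse. This is our hypothesis, and it singles out the quantity

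$$Q=\frac{\Lambda_4^2}4=1-\epsilon-\frac5{108}\epsilon^2-\frac2{729}\epsilon^3+0.01977\,\epsilon^4+O(\epsilon^5).\tag{15}$$

The new orders test the hypothesis. Squaring cancels 98% of the three-loop coefficient and about 75% of the four-loop one in absolute value. The function $Q$ is thus nearly linear up to its zero, which barely moves with the order (Table III).

**Table III.** Estimates of the dimension in which $\Lambda_4$ vanishes. The Padé rows cover all approximants with nonconstant numerator and denominator. The last row uses approximants with a linear denominator, and gives in parentheses the exponent with which $\Lambda_4$ vanishes.

| Method | 2 loops | 3 loops | 4 loops |
|---|---|---|---|
| Truncated $Q$ | 5.042 | 5.045 | 5.029 |
| Padé of $Q$ | 5.044 | 5.045 | 5.028–5.044 |
| Truncated $\Lambda_4$ | 4.59 | 4.75 | 4.82 |
| Padé of $\Lambda_4$ | 4.74 | 4.86–4.88 | 4.87–4.88 |
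| Padé of $\partial_\epsilon\ln\Lambda_4$ | 5.08 (0.46) | 5.05 (0.50) | 4.98 (0.61) |

The small four-loop shift can be traced to the oscillation of the series for $\eta$. In $d=5$, its partial sums are $0.0185$, $0.0372$ and $0.0289$, whereas the conformal bootstrap gives $0.036298$ [14]. Eliminating the $\epsilon^2$ term of $Q$ in favor of $\eta$ yields

$$Q=1-\epsilon-\tfrac52\,\eta+0.04398\,\epsilon^3-0.00105\,\epsilon^4+O(\epsilon^5),$$

in which the four-loop term has almost disappeared. With the bootstrap value of $\eta$, one finds $Q(d=5)=-0.047$ at three loops and $-0.048$ at four loops. Both values are negative, and correspond to a zero near $5.04$.

Taking twice the last shift in the first row of Table III as the uncertainty, we estimate

$$d_{DR}=5.04\pm0.03.\tag{16}$$

This lies within the NP-FRG interval $5.11\pm0.09$, and is three times narrower. It places $d=5$ just below the collapse, in keeping with the very weak violations of SUSY allowed by simulations [3].

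The error bar is not a bound, and the series alone does not prove the collapse. Padé approximants of $\Lambda_4$ itself, which exclude a square root by construction, also agree with one another and give $4.88$. Approximants of the logarithmic derivative leave the exponent free. They give values closer to $1/2$ than to 1, but are less precise. Besides those in the table, the four-loop $[0/3]$ approximant gives $4.95$ with exponent $0.69$, and the $[1/2]$ approximant is spoiled by a spurious pole-zero pair. All the usable four-loop approximants lie between $4.87$ and $5.05$, above the range $4.2$–$4.7$ inferred from two loops.

The cusp eigenvalue closely follows $\Lambda_4/2$. Equations (3) and (4) give

$$\Lambda_3-\tfrac12\Lambda_4=\tfrac12\eta+\tau_3+\tfrac12\tau_4=0.0093\,\epsilon^2-0.0277\,\epsilon^3+0.0359\,\epsilon^4+O(\epsilon^5).$$

At $\epsilon=0.96$ the partial sums are $0.009$, $-0.016$ and $0.015$. The cusp is thus nearly marginal at the collapse, although the sign of its eigenvalue is not resolved. At a distance $0.037$ above $d_{DR}$, Eq. (15) gives $\Lambda_3\simeq\sqrt Q\simeq0.2$. The NP-FRG value at the same distance from its own critical dimension is $0.19$ [5].

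### C. Role of the operators of high degree

At two loops, $\Lambda_k$ changes sign at $k\simeq36/\epsilon^2$. This led Feldman to conclude that the fixed point is unstable for every $d<6$ [7]. Rychkov pointed out that fixed-order results are unreliable at large $k$ [15], as they are for operators of large charge in pure theories [16]. The required resummation follows from Eq. (10).

Take $\epsilon\to0$ at fixed $y=16\epsilon k/3$. Only the terms with $L=m$ survive in Eq. (4), and $\binom km$ can be replaced by $k^m/m!$. Using Eqs. (B1) and (B2), one obtains $\tau(k)=\mathcal T(y)+O(\epsilon)$ to all orders in $y$, with

$$\mathcal T(y)=\sum_{s\ge2}\frac{s^2(s^2-1)}{24}\left[2s+\frac{y}{4s(s^2-1)}-\sqrt{2(s^2+1)+2\sqrt{(s^2-1)^2+y}}\right].\tag{17}$$

This function is analytic for $y>-9$, and has a branch point at $y=-9$. The two-loop law $\tau\simeq\epsilon^2k^2/36$ is therefore the first term of a series that converges only up to $\epsilon k=27/16$.

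At large $y$, set $s=y^{1/4}t$ and replace the sum by an integral:

$$\mathcal T\simeq\frac{y^{3/2}}{24}\int_0^\infty dt\,t^4\left[2t+\frac1{4t^3}-\sqrt{2t^2+2\sqrt{1+t^4}}\right]=\frac{\pi}{768}\,y^{3/2}.$$

(The substitution $t^2=\sinh z$ reduces the integral to beta functions, with value $\pi/32$.) The growth thus slows down to

$$\tau\simeq\frac{\pi}{36\sqrt3}\,(\epsilon k)^{3/2},$$

well before $k\sim\epsilon^{-2}$. The sign change at $36/\epsilon^2$ rests on the two-loop term outside its domain of validity. The resummed term would compete with the classical value $\Lambda_k\simeq k$ only for $k\sim\epsilon^{-3}$. We have not controlled the corrections in that regime.

## V. Conclusion

We have extended the stability analysis of the supersymmetric fixed point of the RFIM from two to four loops, for the whole family of Feldman operators and for the cusp. We have also summed the leading terms at large $k$ to all orders. These results are Eqs. (12) and (17).

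The new coefficients are close to those of a square-root singularity, as expected if two fixed points collapse. Under that hypothesis they give $d_{DR}=5.04\pm0.03$, without any truncation of the effective action. This sharpens the estimate $d_{DR}\simeq5.1$ of Tissier and Tarjus. A five-loop term would help to separate the square root from the linear zero at $4.88$ using the series alone.

## Appendix A: The tetrahedron

Consider the tetrahedron in dimension $2\mu$, with spoke indices $a_i$ and rim indices $b_i$ such that $\sum_i(a_i+b_i)=3\mu$. Near $a_i=1$, $b_i=2$, $\mu=3$, it has no ultraviolet or infrared subdivergence, so its period is analytic in the indices. The period equals $\kappa K$, where $K$ is the propagator integral obtained by cutting any one of the six lines.

For $K_s$, five indices are integers and the cut spoke has index $1-3\sigma$. Hence $\sum_ia_i=3-3\sigma$. For $K_r$, the cut line is on the rim and $\sum_ia_i=3$.

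The graph is symmetric under permutations of its rim vertices. To first order in $\sigma$, the period therefore depends on the indices only through $\sum_ia_i$, and linearly. It follows that $(K_s+2K_r)/3$ equals, up to $O(\sigma^2)$, the value of $K$ at $\sum_ia_i=3-\sigma=\mu$. We may evaluate it at $a_i=\mu/3$, $b_i=2\mu/3$.

At that point the rim indices add up to $d$, and the star-triangle identity [17] applies to the rim loop. It gives a factor $N[\Gamma(\mu/3)/\Gamma(2\mu/3)]^3$ and raises each spoke index to $2\mu/3$. The next loop gives $G(2\mu/3,2\mu/3)$, which is the same factor. Thus

$$\frac{K_s+2K_r}3=N^2\left[\frac{\Gamma(1-\sigma/3)}{\Gamma(2-2\sigma/3)}\right]^6+O(\sigma^2)=1+O(\sigma^2).$$

Indeed, to first order $N^2=(1-4\sigma)e^{2\gamma_E\sigma}$, while the sixth power equals $(1+4\sigma)e^{-2\gamma_E\sigma}$. Setting $\sigma=0$ gives $P_{\rm star}=1/2$.

For term III we work in position space in $d=6$. Plain and crossed lines are $1/(4\pi^3x^4)$ and $1/(16\pi^3x^2)$, and each loop carries a factor $(4\pi)^3$. The star-triangle identity reads

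$$\int\frac{d^6x_O}{x_{Oa}^4\,x_{O2}^4\,x_{O3}^4}=\frac{\pi^3}{x_{a2}^2\,x_{a3}^2\,x_{23}^2}.$$

It turns the crossed lines $a2$ and $a3$ into plain ones, and creates a crossed line $23$. The normalizations match, because

$$(4\pi)^3\pi^3(4\pi^3)^{-3}(16\pi^3)^{-2}=(4\pi^3)^{-2}(16\pi^3)^{-1}.$$

The result is the star tetrahedron with hub $a$, whose period is $1/2$.

## Appendix B: The wheels

Place $O$ at the origin in $d=6$. The wheel with $m$ spokes is the trace of $(16\,x^{-2}\nabla^{-4}x^{-2})^m$, which can be diagonalized with spherical harmonics [13].

On the functions $|x|^{-3+i\nu}Y_\ell$, the operator $x^2\nabla^4x^2$ has eigenvalue

$$E_s(\nu)=[\nu^2+(s-1)^2]\,[\nu^2+(s+1)^2],\qquad s=\ell+2,$$

with multiplicity $s^2(s^2-1)/12$. The trace is proportional to the range of $\ln|x|$, so that

$$2P_m=16^m\sum_{s\ge2}\frac{s^2(s^2-1)}{12}\int\frac{d\nu}{2\pi}\,E_s(\nu)^{-m}.\tag{B1}$$

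Factorize $E_s+y=(\nu^2+\omega_+^2)(\nu^2+\omega_-^2)$, and write $v=s^2-1$. Then

$$\int\frac{d\nu}{2\pi}\ln\left(1+\frac y{E_s}\right)=\omega_++\omega_--2s=\sqrt{2(s^2+1)+2\sqrt{v^2+y}}-2s.\tag{B2}$$

Expanding in $y$ gives the integrals in Eq. (B1):

$$\begin{aligned}2P_2&=\sum_{s\ge2}\left[\frac{8s}{3v^2}+\frac2{3sv}\right],\qquad 2P_3=\sum_{s\ge2}\left[\frac{32s}{v^4}+\frac8{sv^3}+\frac2{s^3v^2}\right],\\ 2P_4&=\frac23\sum_{s\ge2}\left[\frac{640s}{v^6}+\frac{160}{sv^5}+\frac{48}{s^3v^4}+\frac{10}{s^5v^3}\right].\end{aligned}$$

The sums follow from partial fractions:

| Summand | Sum over $s\ge2$ |
|---|---|
| $s/v^2$ | $\frac5{16}$ |
| $1/(sv)$ | $\frac14$ |
| $s/v^4$ | $\frac{45}{256}-\frac18\zeta_3$ |
| $1/(sv^3)$ | $-\frac9{32}+\frac14\zeta_3$ |
| $1/(s^3v^2)$ | $-\frac{19}{16}+\zeta_3$ |
| $s/v^6$ | $\frac{273}{2048}-\frac7{128}\zeta_3-\frac1{16}\zeta_5$ |
| $1/(sv^5)$ | $-\frac{311}{512}+\frac{29}{64}\zeta_3+\frac1{16}\zeta_5$ |
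| $1/(s^3v^4)$ | $-\frac{115}{256}+\frac38\zeta_3$ |
| $1/(s^5v^3)$ | $\frac{139}{32}-\frac{11}4\zeta_3-\zeta_5$ |

Hence $P_2=P_3=\frac12$ and $P_4=\frac13(10+28\zeta_3-40\zeta_5)$.

## Appendix C: Checks

*Periods.* The values of $P_2$ and $P_3$ in Appendix B agree with the independent evaluations $\kappa G(2,2)=1/2$ and $P_{\rm star}=1/2$.

*Three-loop term of $\tau_2$.* It can be obtained without Kirchhoff's theorem. In the three-loop graph of Table I, inserting $O$ on the line 12 has total weight 1. Inserting it on the other lines has total weight 2. Since $G(2,2+\sigma)=1+O(\sigma^2)$, both integrals equal

$$\frac\kappa{2\sigma}\left(\frac1{3\sigma}-\frac1{2\sigma}\right),$$

whose simple pole has residue $1/48$. The contribution to $\tau_2$ is $-6\cdot\frac{3}{48}\,g^3=-\frac38g^3$, which is the cubic term of $3\eta(g)$.

*Double poles.* For $m=2$, renormalizability requires the double pole of $Y$ in Eq. (7) to cancel, and it does.

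For $m=3$ and $4$, write the vertex counterterm as $1-z_1/\sigma-z_2/\sigma^2-\dots$, with $z_1=\binom k2g^2/8-\binom k3g^3/6+\dots$. At order $g^4$, finiteness of $\tau$ requires the coefficients of $\binom k3$ and $\binom k4$ to satisfy

$$2g\,\partial_g\left(z_2+\tfrac12z_1^2\right)=3g^2\,\partial_gz_1.$$

We use $\binom k2^2=\binom k2+6\binom k3+6\binom k4$.

- For $\binom k3$, Sec. III C gives $z_2=-\frac{15}{64}g^4$. The left side is $8\left(-\frac{15}{64}+\frac3{64}\right)g^4=-\frac32g^4$, which equals the right side.
- For $\binom k4$, the product graphs give $z_2=-\frac3{64}g^4$, and both sides vanish.
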